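\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}
\sloppy
\title{The critical exponent for restricted shift completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the restricted shifts of a function whose support has convex hull $[0,a]$, together with the exponentials orthogonal to them, span $L^p[0,1]$ for $p\le 2/a$. The exponent $2/a$ is sharp for every $a\in(0,1)$, and beyond it the defect is at most one.
\end{abstract}

\maketitle

The following question is due to Marcus Carlsson and Carl Sundberg. Let $0<a<1$, let $f$ be an integrable function with $\conv(\supp f)=[0,a]$, and let $\lambda_k$ be the zeros, with multiplicities $n_k$, of
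$$
\hat f(z)=\int f(x)e^{izx}\,dx .
$$
Write $\tau_tf(x)=f(x-t)$. The two parts of the family\footnote{In \cite{rs} the exponentials are written as $e^{i\lambda_kx}$, while the proof deals with the reproducing kernels at $\lambda_k$, which correspond to $e^{-i\bar\lambda_kx}$. For real $f$ the two families coincide.}
$$
\mathcal E_f=\{x^je^{-i\bar\lambda_kx}\}_{k,\ 0\le j<n_k}\cup\{\tau_tf\}_{0\le t\le 1-a}
$$
are orthogonal to each other on $[0,1]$. Is $\mathcal E_f$ complete? Carlsson and Sundberg asked this for $a=1/2$ in $L^2[0,1]$. Anton Baranov, Yurii Belov and Alexander Borichev \cite{rs} proved completeness in $L^2[0,1]$ for all $a<1$ and all $f\in L^2$. Their method was adapted in \cite{abb} to other mixed systems in the Paley--Wiener space. Mixed systems of exponentials and their biorthogonals are studied in \cite{bbb,bbk} in $L^2$, and in \cite{sem} in weighted $L^2$ spaces. We know of no earlier result on $\mathcal E_f$ in norms stronger than that of $L^2$.

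We show that completeness persists in stronger norms, and we find exactly where it stops. The threshold depends on $a$. For $0<s<1/2$ let $W^s[0,1]$ be the Sobolev space of functions $g$ vanishing outside $[0,1]$ with $\int_\R|\hat g(t)|^2(1+|t|)^{2s}dt<\infty$.

\begin{theorem}\label{TA}
Let $X=L^p[0,1]$, $1\le p<\infty$, or $X=W^s[0,1]$, $0<s<1/2$. Let $f\in X$ and $\conv(\supp f)=[0,a]$, where $0<a<1$. Then the closed linear span of $\mathcal E_f$ has codimension at most one in $X$. If
\begin{equation}\label{range}
p\le \frac2a\qquad\text{or, respectively,}\qquad s\le\frac{1-a}2,
\end{equation}
then $\mathcal E_f$ is complete in $X$.
\end{theorem}

The main theorem of \cite{rs} is the case $p=2$. Neither bound in \eqref{range} can be improved, even for smooth $f$.

\begin{theorem}\label{TB}
Let $0<a<1$, and let $X=L^p[0,1]$, $2/a<p<\infty$, or $X=W^s[0,1]$, $(1-a)/2<s<1/2$. There is a real $f\in C^\infty(\R)$ with $\conv(\supp f)=[0,a]$ such that $\mathcal E_f$ is not complete in $X$.
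\end{theorem}

For instance, when $a=1/2$, completeness in $L^p[0,1]$ holds for all $f$ precisely when $p\le4$.

From \cite{rs,bbb} we take the idea of comparing a product of two entire functions with the Cauchy transform of a positive measure, the difference being of zero exponential type. A defect of at most one also appears, for other systems, in \cite{bbb}. Our proof then has two components. A Phragm\'en--Lindel\"of argument replaces the theorems of Beurling--Malliavin type used in \cite{rs}, and a differential inequality for the argument of the Cauchy transform produces the exponent $2/a$. The examples are obtained by the classical Wiener--Hopf factorization method.

Throughout, $z=x+iy$, $y_\pm=\max(\pm y,0)$, $G^*(z)=\overline{G(\bar z)}$, and $\tilde h(x)=\overline{h(-x)}$. Thus the Fourier transform of $\tilde h$ is $\hat h^*$. The letters $c,C$ denote positive constants which may change from line to line.

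\begin{proof}[Proof of Theorem~\ref{TA}]
Put $b=1-a$. Suppose that a nonzero functional annihilates $\mathcal E_f$, and write it as $g\mapsto\int g\bar h$. If $X=L^p[0,1]$, then $h\in L^{p'}[0,1]$, where $1/p+1/p'=1$. If $X=W^s[0,1]$, then $h$ is a distribution supported in $[0,1]$ with $\int|\hat h(t)|^2(1+|t|)^{-2s}dt<\infty$. Here we use that multiplication by the indicator of $[0,1]$ is bounded on the Sobolev space of order $s<1/2$ on $\R$, see \cite[Chapter 1, \S11]{lm}. Set $F=\hat f$, $H=\hat h$, and
$$
I(v)=\int_\R\frac{|H(t)|^2}{|t|+v}\,dt,\qquad v\ge1 .
$$
In the first case $H\in L^r(\R)$ whenever $p\le r<\infty$ and $r>2$, by the Hausdorff--Young inequality. H\"older's inequality, applied outside a large compact set, gives $I(v)=o(v^{-2/r})$ as $v\to\infty$. In the second case $I(v)=o(v^{2s-1})$ by dominated convergence. So $I(v)\to0$ in all cases, and
\begin{equation}\label{small}
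I(v)=o(v^{-a})\quad\text{if \eqref{range} holds.}
\end{equation}

\smallskip
\noindent{\bf Step 1. A function of zero exponential type.}
Since $h$ annihilates the exponential part of $\mathcal E_f$, the function $S=H/F$ is entire, and hence of exponential type. The function $F$ belongs to the Cartwright class and so has completely regular growth. Therefore the indicator of $H$ is the sum of those of $F$ and $S$, see \cite[Chapters III and V]{lev}. As $\conv(\supp f)=[0,a]$, we get
\begin{equation}\label{Stype}
|S(z)|\le C_\eps e^{by_-+\eps|z|},\qquad \eps>0 .
\end{equation}
The continuous function $f*\tilde h$ is supported in $[-1,a]$. It vanishes on $[-b,0]$, because $(f*\tilde h)(-t)=\int\tau_tf\,\bar h$. Let $G_+$ and $G_-$ be the Fourier transforms of its restrictions to $[0,a]$ and $[-1,-b]$. Then $FH^*=G_++G_-$, and
\begin{equation}\label{G}
|G_+(z)|\le C\quad(y\ge0),\qquad |G_-(z)|\le Ce^{-b|y|}\quad(y\le0).
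\end{equation}

Consider the function
$$
\Phi(z)=\frac1{2\pi i}\int_\R\frac{H(t)H^*(t)}{t-z}\,dt,\qquad y>0 .
$$
We have $\re\Phi>0$ in the upper half-plane $\C_+$, and
\begin{equation}\label{Phi}
c/v\le\re\Phi(iv)\le|\Phi(iv)|\le I(v),\qquad v\ge1 .
\end{equation}
Deforming a bounded part of the contour, we continue $\Phi$ to an entire function. It grows at most polynomially in the half-plane $y\ge-1$: for $|y|\le1$, replace $[x-2,x+2]$ by the lower semicircle with this diameter. Since $2\re\Phi=|H|^2$ on $\R$, we have $\Phi+\Phi^*=HH^*=S(G_++G_-)$. Put
\begin{equation}\label{R}
R=SG_+-\Phi=\Phi^*-SG_- .
\end{equation}
Using the first expression for $y\ge0$ and the second for $y\le0$, we find an integer $\ell\ge0$ such that
$$
|R(z)|\le C(1+|z|)^\ell\max\bigl(1,|S(z)|e^{-by_-}\bigr),\qquad z\in\C .
$$
By \eqref{Stype}, $R$ has zero exponential type.

\smallskip
\noindent{\bf Step 2. $R$ is a polynomial.}
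If not, $R$ has infinitely many zeros. Dividing it by a suitable polynomial of degree $\ell$, we obtain a nonconstant entire function $R_1$ of zero exponential type with
$$
|R_1(z)|\le\max\bigl(1,|S(z)|e^{-by_-}\bigr),\qquad z\in\C.
$$
On the nonempty open set $\Omega=\{|R_1|>1\}$ we have $|S|>e^{by_-}$. So the function $\sigma=\log|S|+by/2$ is harmonic in $\Omega$, and $\sigma\ge b|y|/2$ there. For $\eps>0$ put $u_\eps=(\log|R_1|-\eps\sigma)_+$ in $\Omega$ and $u_\eps=0$ elsewhere. This function is continuous and subharmonic in $\C$, and
$$
0\le u_\eps(z)\le\bigl(\log|R_1(z)|-\eps b|y|/2\bigr)_+ .
$$
Thus $u_\eps(z)=o(|z|)$, and $u_\eps(iy)=0$ for large $|y|$. By the Phragm\'en--Lindel\"of principle, $u_\eps$ is bounded in the right and left half-planes. Hence it is constant, and so it is zero. This means that $0<\log|R_1|\le\eps\sigma$ in $\Omega$ for every $\eps>0$, which is impossible.

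\smallskip
\noindent{\bf Step 3. $R=0$.}
We claim that for every polynomial $P\ne0$, the function $\Phi+P$ has $o(v)$ zeros in the half-disc $\{y\ge0,\ |z|\le v\}$ as $v\to\infty$. Here and below zeros are counted with multiplicities.

Let $\omega_v$ be the harmonic measure of the half-plane $y>-1$ at the point $z_v=i(v-1)$. We first check that
\begin{equation}\label{half}
\int|\Phi|^{1/2}d\omega_v=\frac1\pi\int_\R|\Phi(x-i)|^{1/2}\frac{v\,dx}{x^2+v^2}\to0 .
\end{equation}
We have $|\Phi(x-i)|\le|\Phi(x+i)|+|H(x+i)H(x-i)|$. In $\C_+$ the function $|\Phi|^{1/2}$ has the harmonic majorant $\sqrt2\re\sqrt\Phi$. So the first term contributes at most $\sqrt2|\Phi(i+iv)|^{1/2}$, which tends to $0$ by \eqref{Phi}. The functions $H(\cdot\pm i)$ are convolutions of $H|_\R$ with Schwartz functions, so they belong to $L^2(dx/(1+|x|))$. Hence the contribution of the second term tends to $0$ by H\"older's inequality and dominated convergence. This proves \eqref{half}.

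Since $\Phi+P$ grows at most polynomially for $y\ge-1$, its zeros $\lambda$ in this half-plane satisfy the Poisson--Jensen inequality
$$
\frac12\sum_\lambda\log\Bigl(1+\frac{4v(1+\im\lambda)}{|z_v-\lambda|^2}\Bigr)\le\int\log|\Phi+P|\,d\omega_v-\log|(\Phi+P)(z_v)| .
$$
Outside a compact set, $\log|\Phi+P|\le\log|P|+C|\Phi|^{1/2}$. Both $\int\log|P|\,d\omega_v$ and $\log|(\Phi+P)(z_v)|$ equal $\log|P(z_v)|+o(1)$. By \eqref{half}, the sum on the left tends to $0$. Each zero in the half-disc contributes at least $\frac12\log(1+1/v)$ to it, and the claim follows.

Suppose that $R\ne0$. By \eqref{R}, the zeros of $S$ in $y\ge0$ are zeros of $\Phi+R$, and the conjugates of its other zeros are zeros of $\Phi-R^*$. So $S$ has $o(v)$ zeros in the disc $|z|\le v$. Denote the zeros of $S$ by $\xi$, and let $j_0$ be its order at the origin. The Hadamard factorization gives
\begin{equation}\label{M}
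M(v):=\log|S(iv)S(-iv)|=\mathrm{const}+2j_0\log v+\sum_{\xi\ne0}\log\Bigl|1+\frac{v^2}{\xi^2}\Bigr| ,
\end{equation}
whence $M(v)\le o(v)$. But $\Phi(iv)\to0$ and $|R(\pm iv)|\ge c$ for large $v$, so \eqref{R} and \eqref{G} give $M(v)\ge bv-C$. This contradiction shows that $R=0$, that is,
\begin{equation}\label{fact}
\Phi=SG_+,\qquad\Phi^*=SG_- .
\end{equation}

Since $\Phi$ does not vanish in $\C_+$, all zeros of $S$ are real. In particular, $S(i)\ne0$. Thus the linear map $h\mapsto(\hat h/F)(i)$ is injective on the annihilator of $\mathcal E_f$. This proves the first assertion of the theorem.

\smallskip
\noindent{\bf Step 4. The zeros of $S$.}
By \eqref{fact}, \eqref{G} and \eqref{Phi}, we have $M(t)\ge bt-2\log t-C$ for $t\ge1$. As the zeros $\xi$ are real, \eqref{M} and integration by parts give
$$
\sum_\xi\int_1^v\frac{2\,dt}{\xi^2+t^2}=\int_1^v\frac{M'(t)}t\,dt=\frac{M(v)}v-M(1)+\int_1^v\frac{M(t)}{t^2}\,dt\ge b\log v-C .
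$$
For $\xi\ne0$ the term on the left is at most $\min(\pi/|\xi|,2v/\xi^2)$. Since $S$ has $O(t)$ zeros in $[-t,t]$, the terms with $|\xi|<1$ or $|\xi|>v$ have a bounded sum. Therefore
\begin{equation}\label{dens}
\pi\sum_{1\le|\xi|\le v}\frac1{|\xi|}\ge b\log v-C,\qquad v\ge1 .
\end{equation}

\smallskip
\noindent{\bf Step 5. The argument of $\Phi$.}
Let $\nu$ be the counting measure of the real zeros of $\Phi$. By \eqref{fact}, these include all the points $\xi$. Away from these zeros, $\theta(t)=\arg\Phi(t)\in[-\pi/2,\pi/2]$ is a smooth function on $\R$. Since $\re\Phi>0$ in $\C_+$, near a real zero $t_0$ we have $\Phi(z)\sim-ic(z-t_0)$ with $c>0$. So $\theta$ jumps from $\pi/2$ to $-\pi/2$ at $t_0$, while $\theta^2$ has no jump. In terms of measures,
$$
d\theta=\theta'\,dt-\pi\,d\nu,\qquad d(\theta^2)=2\theta\theta'\,dt .
$$

The function $e^{iz}\Phi^*=e^{iz}(HH^*-\Phi)$ grows at most polynomially in $\C_+$, and $\Phi$ is outer there because its real part is positive. So $e^{iz}\Phi^*/\Phi$ belongs to the Smirnov class. It is unimodular on $\R$, and hence inner. Its argument on $\R$ is therefore nondecreasing, which means that $1-2\theta'\ge0$. Expanding the inequalities $(\pi/2\mp\theta)(1-2\theta')\ge0$, we obtain
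\begin{equation}\label{key}
\pm\theta\,dt\le\frac\pi2\,dt-\pi^2d\nu+d(\pm\theta^2-\pi\theta).
\end{equation}

The Schwarz formula for $\log\Phi$ gives
$$
\log\Bigl|\frac{\Phi(i)}{\Phi(iv)}\Bigr|=\frac1\pi\int_\R k_v(t)\theta(t)\,dt,\qquad k_v(t)=\frac t{1+t^2}-\frac t{v^2+t^2}.
$$
The kernel $k_v$ is odd and vanishes at infinity. For $v\ge1$ it is nonnegative on $(0,\infty)$, where its integral is $\log v$ and its variation is at most $2$. We integrate \eqref{key} against $|k_v|$, with the upper sign for $t>0$ and the lower sign for $t<0$. Since $\theta$ is bounded, integration by parts shows that the last term contributes $O(1)$, uniformly in $v$. Thus
$$
\log\Bigl|\frac{\Phi(i)}{\Phi(iv)}\Bigr|\le\log v-\pi\sum_{1\le|\xi|\le v}k_v(|\xi|)+C .
$$
Now $k_v(t)\ge t^{-1}-t^{-3}-tv^{-2}$ for $t>0$, and the sums of $|\xi|^{-3}$ and $|\xi|v^{-2}$ over $1\le|\xi|\le v$ are bounded. By \eqref{dens}, the right-hand side is at most $(1-b)\log v+C$. Hence
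$$
I(v)\ge|\Phi(iv)|\ge cv^{-a},\qquad v\ge1 .
$$
Under condition \eqref{range} this contradicts \eqref{small}, and so $\mathcal E_f$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
The space $W^s[0,1]$ embeds continuously and densely in $L^p[0,1]$ for $p=2/(1-2s)$. So it suffices to treat $L^p$ with $p>2/a$. We construct the example on an interval $[0,N]$ and rescale at the end. The aim is to come close to equality in \eqref{key}.

\smallskip
\noindent{\bf Step 1. A periodic model.}
We find integers $N$ and $n$ with $1\le n<aN$, and a Blaschke product $B$ in the unit disc with zeros $e^{iw_j}$, $0\le j<n$, where $w_j=t_j+i\eta$, $0\le t_j<2\pi$, $\eta>0$, with the following properties. If $U_0(z)=e^{iNz}/B(e^{iz})$, then
\begin{equation}\label{model}
\max_{t\in\R}|B'(e^{it})|<N,\qquad \alpha:=\frac1{2\pi^2}\int_0^{2\pi}\arg(1+U_0(t))\,dt>\frac1p .
\end{equation}
The argument is taken in $(-\pi/2,\pi/2)$, so $\alpha<1/2$. We use the familiar device of discretizing a Poisson integral; compare \cite[Section 4]{ky}.

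Choose $2/p<\beta<a_1<a$ with $a_1$ rational, and $\eps>0$ with $\beta(1/2-\eps)>1/p$. Let $J=[0,2\pi\beta]$. Fix real $2\pi$-periodic $C^\infty$ functions $\rho(t)=\sum c_ke^{ikt}$ and $\chi$ such that
\begin{itemize}
\item $\rho$ has mean $a_1$, $\rho=1$ on $J$, and $0<\rho<1$ on $(2\pi\beta,2\pi)$;
\item $\chi$ has mean $0$, and $\chi=\eps$ in a neighborhood of $J$.
\end{itemize}
Let $N\to\infty$ through the integers for which $n=a_1N$ is an integer. Put
$$
\eta=N^{-2/3},\qquad \rho_N(t)=\sum_k(1+\eta|k|)c_ke^{ikt}-\frac{\chi(t)}N,\qquad P_\eta(t)=\sum_ke^{-\eta|k|}e^{ikt}.
$$
The functions $\rho_N$ have mean $a_1$ and tend to $\rho$ in $C^\infty$. For large $N$ let $\varphi$ be the inverse of the map $t\mapsto a_1^{-1}\int_0^t\rho_N$, and set $t_j=\varphi(2\pi j/n)$.

The function $u\mapsto P_\eta(t-\varphi(u))$ is $2\pi$-periodic, and its sixth derivative is $O(\eta^{-7})$. Expanding it in a Fourier series, we see that, uniformly in $t$,
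$$
|B'(e^{it})|=\sum_jP_\eta(t-t_j)=\frac N{2\pi}\int_0^{2\pi}P_\eta(t-u)\rho_N(u)\,du+O(n^{-5}\eta^{-7}).
$$
Since $|e^{-\eta|k|}(1+\eta|k|)-1|\le\eta^2k^2$, the integral term equals $N\rho-\chi+O(N\eta^2+\eta)$. Consequently,
$$
(\arg U_0)'(t)=N-|B'(e^{it})|=N(1-\rho(t))+\chi(t)+O(N^{-1/3}).
$$
This is positive for all $t$ when $N$ is large.

Choose the unimodular constant in $B$ so that $U_0(2\pi\beta)=-1$. For large $N$ the argument of $U_0$ increases by less than $2\pi\eps$ along $J$. So $\arg(1+U_0)\ge\pi/2-\pi\eps$ inside $J$. On a compact subinterval of $(2\pi\beta,2\pi)$ we have $U_0=e^{iN\gamma}g_N$, where $\gamma'=1-\rho>0$ and the functions $g_N$ converge uniformly. By the Riemann--Lebesgue lemma, the integral of $U_0^k$ over this subinterval tends to $0$ for each integer $k\ne0$. Thus the values of $U_0$ become equidistributed on the unit circle. The bounded function $\arg(1+\zeta)$ on the circle has a single discontinuity and mean zero. So the integral of $\arg(1+U_0)$ over $(2\pi\beta,2\pi)$ tends to $0$. Hence $\liminf\alpha\ge\beta(1/2-\eps)>1/p$.

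We fix $N$ for which \eqref{model} holds, and put $m=N-n$.

\smallskip
\noindent{\bf Step 2. Joining the model to its mirror image.}
For a large $L>0$ put
$$
E(z)=\prod_{j=0}^{n-1}\Bigl[\Gamma\Bigl(\frac{L+\bar w_j-z}{2\pi}\Bigr)\Gamma\Bigl(\frac{L+w_j+z}{2\pi}\Bigr)\Bigr]^{-1}.
$$
This entire function satisfies $E^*(z)=E(-z)$. Its zeros are $\xi-i\eta$, where $\xi$ now runs over the points $\pm(L+t_j+2\pi k)$, $k\ge0$. By the reflection and Stirling formulas,
\begin{equation}\label{E}
E(z)=cz^{-\kappa}\bigl(1+O(1/|z|)\bigr)\prod_j\sin\frac{L+\bar w_j-z}2,\qquad x\ge0,\ |z|\to\infty,
\end{equation}
where $\kappa=\sum_j((L+t_j)/\pi-1)>0$. The same formula, with $w_j$ in place of $\bar w_j$, holds for $E^*$. In particular, $|E(z)|\le Ce^{n|y|/2}$. By the Paley--Wiener--Schwartz theorem, $A=e^{inz/2}E$ is the Fourier transform of a distribution supported in $[0,n]$. Define
$$
U=e^{iNz}E/E^*=e^{imz}A/A^* .
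$$
This function is analytic for $y<\eta$ and unimodular on $\R$, and $U(-\bar z)=\overline{U(z)}$. The partial fraction expansion of $\Gamma'/\Gamma$ gives
\begin{equation}\label{logder}
-i\frac{U'(z)}{U(z)}=N-\sum_\xi\frac{2\eta}{(z-\xi)^2+\eta^2},\qquad |U(z)|=e^{-Ny}\prod_\xi\Bigl|\frac{z-\xi+i\eta}{z-\xi-i\eta}\Bigr| .
\end{equation}

For $z=x\ge0$, the positive $\xi$ contribute at most $\sum_jP_\eta(x-L-t_j)=|B'(e^{i(x-L)})|$ to the sum in \eqref{logder}, and the negative ones contribute $O(1/L)$. By \eqref{model} and symmetry, $\inf_\R(\arg U)'>0$ for all large $L$. Next, the ratio $\sin\frac{w_j-z}2\big/\sin\frac{\bar w_j-z}2$ is a unimodular constant times the Blaschke factor with zero $e^{iw_j}$, evaluated at $e^{iz}$. So \eqref{E} gives
\begin{equation}\label{Uas}
U(z)=c_0e^{iNL}U_0(z-L)\bigl(1+O(1/x)\bigr),\qquad x\to+\infty,\ |y|\le\eta/2,
\end{equation}
where $|c_0|=1$ and $c_0$ does not depend on $L$. We fix a large $L$ with $c_0e^{iNL}=1$.

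The function $U'/U$ is bounded for $|y|\le\eta/2$. By the Cauchy estimates, there is $\delta\in(0,\eta/6)$ such that $\re(-iU'/U)\ge c$ for $|y|\le3\delta$. Together with \eqref{logder}, this yields
\begin{equation}\label{Ubd}
|U(z)|\le e^{-cy}\quad(0\le y\le3\delta),\qquad |U(z)|\le e^{N|y|}\quad(y\le0).
\end{equation}
By \eqref{Uas} and periodicity, the first bound also holds for $U_0$.

\smallskip
\noindent{\bf Step 3. Factorization of $1+U$.}
The principal branch $\psi=\log(1+U)$ is analytic and bounded for $\delta\le y\le3\delta$. Define $\psi_1$ for $y>\delta$ and $\psi_3$ for $y<3\delta$ by
$$
\psi_j(z)=\frac1{2\pi i}\int_{\R+ij\delta}\Bigl(\frac1{\zeta-z}-\frac1\zeta\Bigr)\psi(\zeta)\,d\zeta,\qquad j=1,3 .
$$
Cauchy's formula gives $\psi=\psi_1-\psi_3$ for $\delta<y<3\delta$. Estimating the integrals by absolute values, we see that $\psi_1$ is $O(\log(2+|z|))$ for $y\ge2\delta$, and so is $\psi_3$ for $y\le2\delta$. Put $D=A^*(1+U)=A^*+e^{imz}A$. The formulas
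$$
H=\begin{cases}e^{\psi_1},&y>\delta,\\(1+U)e^{\psi_3},&y<3\delta,\end{cases}\qquad
K=\begin{cases}De^{-\psi_1},&y>\delta,\\A^*e^{-\psi_3},&y<3\delta,\end{cases}
$$
define entire functions with $KH=D$. Like $U$ and $A$, they take conjugate values at $z$ and $-\bar z$. By \eqref{E} and \eqref{Ubd},
$$
|H(z)|\le(2+|z|)^Ce^{Ny_-},\qquad |K^*(z)|\le(2+|z|)^Ce^{ny_-},
$$
and $|K^*(iy)|\ge|y|^{-C}e^{ny_-}$ for large $|y|$. Hence $H=\hat h$ and $K^*=\hat f_0$, where $h\ne0$ and $f_0$ are real distributions with $\supp h\subset[0,N]$ and $\conv(\supp f_0)=[0,n]$.

We have
$$
K^*H^*=D^*=A+e^{-imz}A^*=e^{-imz}KH .
$$
This has two consequences. First,
\begin{equation}\label{gap}
\supp(f_0*\tilde h)\subset[-N,-m]\cup[0,n].
\end{equation}
Second, $H/K^*=e^{imz}H^*/K$. The function $K$ has no zeros in $y\le0$, so the left-hand side is analytic for $y\ge0$ and the right-hand side for $y\le0$. Thus $H/\hat f_0$ is entire. It vanishes at all real points where $U=-1$.

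\smallskip
\noindent{\bf Step 4. $h\in L^{p'}[0,N]$.}
By Cauchy's theorem, the mean value $\mu$ of the periodic function $x\mapsto\log(1+U_0(x+iy))$ does not depend on $y\in(0,3\delta]$. Letting $y\to0$ gives $\im\mu=\pi\alpha$. By \eqref{Uas},
$$
\psi(t+i\delta)=\overline{\psi(-t+i\delta)}=\mu+q(t)+O\bigl((1+t)^{-1}\bigr),\qquad t>0,
$$
where $q$ is smooth, $2\pi$-periodic, and of mean zero. We insert this in the integral for $\psi_1(x+2i\delta)$ and let $x\to+\infty$. Up to additive constants, the three terms contribute as follows.
\begin{itemize}
\item The constants $\mu$ (for $t>0$) and $\bar\mu$ (for $t<0$) give $\frac{\bar\mu-\mu}{2\pi i}\log(x+i\delta)=-\alpha\log x+O(1/x)$.
\item The periodic terms give $\frac1{2\pi i}\int_\R\frac{q(t)\,dt}{t-x-i\delta}+O(1/x)$. Indeed, $q$ has a bounded primitive, so the Cauchy integrals of $q(t)$ and $\overline{q(-t)}$ over $t<0$ are $O(1/x)$. The main term here is smooth and $2\pi$-periodic in $x$.
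\item The remainder gives $O(x^{-1}\log x)$.
\end{itemize}
Exponentiating, we obtain
$$
H(x+2i\delta)=x^{-\alpha}\sum_kd_ke^{ikx}+O(x^{-1-\alpha}\log x),\quad x\to+\infty,\qquad\text{where }\sum_k|d_k|<\infty .
$$
By symmetry, and since $\alpha<1/2$, the function $H(x+2i\delta)$ differs by an element of $L^2(\R)$ from
$$
|x|^{-\alpha}\sum_k\bigl(d_k\mathbf 1_{x>0}+\bar d_k\mathbf 1_{x<0}\bigr)e^{ikx}.
$$
The inverse Fourier transforms of $|x|^{-\alpha}\mathbf 1_{\pm x>0}$ are functions bounded by $C|t|^{\alpha-1}$. So $e^{-2\delta t}h(t)$ is the sum of an $L^2$ function and a function bounded by $C\sum_k|d_k||t-k|^{\alpha-1}$. We have $p'<2$, and $(1-\alpha)p'<1$ by \eqref{model}. Therefore $h\in L^{p'}[0,N]$.

\smallskip
\noindent{\bf Step 5. Construction of $f$.}
It remains to smooth $f_0$ and to lengthen its support by $d=aN-n\in(0,m)$. The argument of $U$ on $\R$ is strictly increasing, and it equals $mx+O(1)$ by \eqref{Uas} and symmetry. So the positive solutions $x_1<x_2<\dots$ of $U=-1$ satisfy $x_k=2\pi k/m+O(1)$. The points $r_k=x_{\lceil km/d\rceil}$ are distinct, $r_k=2\pi k/d+O(1)$, and $H/\hat f_0$ vanishes at $\pm r_k$. Put
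$$
Q_1(z)=\prod_{k\ge1}\Bigl(1-\frac{z^2}{r_k^2}\Bigr),\qquad Q_2(z)=\prod_{j\ge1}\Bigl(1-\frac{z^2}{r_{2^j}^2}\Bigr),\qquad Q=\frac{Q_1}{Q_2}.
$$
The difference $\Delta(t)=\#\{k:r_k\le t\}-td/(2\pi)$ is $O(\min(t,1))$, and so
$$
\log|Q_1(z)|-\frac{d|y|}2=\re\int_0^\infty\frac{2z^2\Delta(t)}{t(z^2-t^2)}\,dt=O(\log(2+|z|)),\qquad|y|\ge1 .
$$
The lacunary product $Q_2$ has order zero, and on the set $|y|\ge1$ it tends to infinity faster than any power of $|z|$. Thus $Q$ is an entire function of exponential type, $\log|Q(iy)|\sim d|y|/2$, and
$$
|Q(z)|\le C_\ell(1+|z|)^{-\ell}e^{d|y|/2}\qquad\text{for every }\ell .
$$
(In the strip $|y|<1$ this follows from the Phragm\'en--Lindel\"of principle.) Hence $e^{idz/2}Q=\hat u$ for a real $u\in C^\infty(\R)$ with $\conv(\supp u)=[0,d]$.

Set $f=f_0*u$. This is a real $C^\infty$ function, and $\conv(\supp f)=[0,aN]$ by the Titchmarsh convolution theorem. The quotient $H/\hat f$ is entire, so $h$ annihilates the exponential monomials associated with the zeros of $\hat f$. By \eqref{gap}, the continuous function $f*\tilde h$ vanishes on $[d-m,0]=[-(1-a)N,0]$. So $h$ also annihilates $\tau_tf$ for $0\le t\le(1-a)N$. Rescaling $[0,N]$ to $[0,1]$, we obtain a nonzero element of $L^{p'}[0,1]$ which annihilates the whole family.
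\end{proof}

\end{document}
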